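\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd,hyperref}

\newcommand{\T}{\mathbf{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\seq}{\mathbin{;}}
\newcommand{\g}[1]{\mathsf{#1}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Convergent Rewriting Modulo Traced Comonoid Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{string diagrams, graph rewriting, traced monoidal categories,
termination, confluence, word problem, sequential circuits}

\begin{abstract}
Ghica and Kaye showed that string diagrams with forks and feedback can be
rewritten as hypergraphs. In this paper we determine which theories such
rewriting can decide by normalisation. We call a finite rewriting system a
convergent extension of a theory if it proves exactly the equations of the
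theory, terminates on all diagrams, and is confluent on all diagrams whose
auxiliary wires are internal. We prove that a finitely generated traced
comonoid theory with a discardable state has a convergent extension if and only
if its word problem is decidable and no morphism forces two inputs to be equal.
As case studies we obtain the first such systems for free traced Cartesian
(dataflow) categories, for cyclic term graphs up to unfolding, and for
sequential digital circuits up to behavioural equivalence. We also show that
the theorem fails if auxiliary generators are forbidden, or if rewriting is
performed modulo the trace alone.
\end{abstract}
\maketitle

\section{Introduction}

String diagrams turn equational reasoning in monoidal categories into the
manipulation of graphs. Bonchi, Gadducci, Kissinger, Soboci\'nski and Zanasi
made this precise for Frobenius and for symmetric monoidal structure, reading
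diagrams as hypergraphs and equations as double pushout (DPO)
rules~\cite{I,II}. Ghica and Kaye~\cite{GK} treated the intermediate setting in
which wires may fork and feed back but may not join. Their motivating examples
are dataflow categories and sequential circuits, and their aim is to let a
computer do the reasoning.

A rewriting framework does not by itself decide equality. For that one wants a
\emph{convergent} system: finitely many rules which, applied in any order, take
each diagram to a normal form depending only on the morphism it denotes. For
closed first-order terms, Bergstra and Tucker proved that such systems exist,
given auxiliary symbols, for exactly the computable algebras~\cite{BT}. To our
knowledge none has been given for dataflow categories or for sequential
circuits, and there are reasons to doubt that one exists. The identities of
least fixed points have no finite equational basis~\cite{BE00}. The complete
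theory of circuits in~\cite{GKS} uses infinite families of equations. Even the
commutativity of a gate cannot be oriented as a terminating rule.

It is easy to simulate a decision procedure by graph rewriting, but three
difficulties remain. First, rules apply in every context, so a computation
never knows that it has seen the whole diagram. Second, rules cannot see the
order of the boundary, so a normal form must have every symmetry of the
morphism it represents. Third, auxiliary generators can be assembled into
diagrams that no computation would produce, and these must have unique normal
forms too.

\subsubsection*{Contributions}

Our main result is a characterisation (Theorem~\ref{thm:main}). Let $\T$ be a
finitely generated traced comonoid theory with a state that can be discarded;
every dataflow category has such a state. Then $\T$ has a finite convergent
extension if and only if its word problem is decidable and it is
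\emph{separated}, meaning that no morphism makes two inputs interchangeable.
For dataflow categories the second condition only excludes the trivial theory.
The extension uses auxiliary generators and hidden sorts. It terminates on all
diagrams, and it is confluent on all diagrams with no hidden sort on the
boundary, whether or not they are reachable from a term of $\T$.

The proof meets the three difficulties in turn. Every morphism has a unique
\emph{reduced form}, which separates its wiring from its content
(Lemma~\ref{lem:reduced}). After enlarging the theory, reduced morphisms are in
computable and equivariant \emph{bijection} with certain unordered tables
(Lemma~\ref{lem:coding}). Thus tables have the right symmetries, and no table
is ill-formed. Finally, tables are updated by a program whose result is
independent of its choices from \emph{every} configuration
(Lemma~\ref{lem:runs}).

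The framework of~\cite{GK} is the right one for this theorem: modulo the trace
alone, no separated theory has a convergent extension
(Proposition~\ref{prop:trace}). Auxiliary generators are needed as well
(Proposition~\ref{prop:aux}). The theorem is an existence result, and we make no
claim that the systems it produces are efficient.

\section{Traced comonoid theories and hypergraphs}

\begin{defi}[Diagram]
A \emph{signature} consists of sorts and generators, each generator having a
list of input sorts and a list of output sorts. A \emph{diagram} is a finite
hypergraph with sorted nodes, together with a list of input nodes and a list of
output nodes. Its hyperedges, called \emph{boxes}, are labelled by generators.
A box \emph{reads} a node for each input sort of its label and \emph{writes} a
node for each output sort. An \emph{origin} of a node is a place at which it is
written or listed as an input. Every node must have at most one origin, and a
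node with none is \emph{floating}.
\end{defi}

Diagrams are taken up to isomorphism. They are the partial left-monogamous
cospans of~\cite{GK}, where they are identified with the terms of the free
traced category with a commutative comonoid. Tensor is juxtaposition, while
composition and trace glue outputs to inputs. The fork $\Delta\colon1\to2$ and
the discard $\varepsilon\colon1\to0$ are diagrams with one node and no box, and
so is the floating output $\bot\colon0\to1$. We often index inputs and outputs
by finite sets.

\begin{defi}[Theory]
A \emph{(traced comonoid) theory} over a one-sorted signature $\Sigma$ is a
quotient of the $\Sigma$-diagrams by an equivalence relation compatible with
composition, tensor and trace. Its \emph{word problem} is to decide this
relation.
\end{defi}

\begin{defi}[Rewriting]
A \emph{context} is an operation $K[-]=\Tr((-\otimes\id)\seq c)$, where $c$ is
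a diagram. A \emph{rule} is a pair $\langle l,r\rangle$ of diagrams of the same
type, and it gives the steps $K[l]\Rightarrow K[r]$. Diagrams related by the
equivalence relation generated by $\Rightarrow$ are \emph{convertible}.
\end{defi}

Ghica and Kaye prove that these steps are the DPO steps along traced
left-boundary complements~\cite{GK}. We use only the definition above, which
can be unfolded as follows when no node occurs twice on the boundary of $l$. An
occurrence of $l$ in $G$ is a hypergraph homomorphism that is injective on
boxes and on non-input nodes, and sends floating nodes to floating nodes. A
node of $l$ that is not on its boundary is \emph{private}. Its image must not
be an output of $G$, be read by an unmatched box, or be the image of an input
of $l$. So a rule can test that a node is floating, and it can test that a node
has no uses other than those displayed.

\begin{defi}[Convergent extension]\label{def:conv}
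Let $\T$ be a theory over $\Sigma$. Consider a finite signature
$\Sigma'\supseteq\Sigma$, whose additional sorts are called \emph{hidden}. A
node is \emph{visible} if it has the original sort, and a $\Sigma'$-diagram is
\emph{visible} if all its inputs and outputs are. A finite set $\R$ of rules
over $\Sigma'$ is a \emph{convergent extension} of $\T$ if
\begin{enumerate}
\item $\R$ terminates on all $\Sigma'$-diagrams;
\item $\R$ is confluent on all visible diagrams; and
\item two $\Sigma$-diagrams are convertible if and only if they are equal in
$\T$.
\end{enumerate}
\end{defi}

Steps preserve the boundary. Hence two $\Sigma$-diagrams are equal in $\T$
exactly when their normal forms are isomorphic.

\subsection{Separated theories}

For $f\colon I\to O$ and $a\in I\sqcup O$, let $f^{+a}$ be $f$ with one extra
output, which is a copy of $a$. Write $a\sim_f b$ if $f^{+a}=f^{+b}$.

\begin{defi}
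A theory is \emph{separated} if there is no $h\colon\{x,y\}\to\emptyset$ with
$x\sim_h y$. A \emph{normalised state} is a morphism $s\colon0\to1$ with
$s\seq\varepsilon=\id_0$.
\end{defi}

In a separated theory with a normalised state, distinct inputs of a morphism
$f$ are never related by $\sim_f$. To see this, discard the outputs and plug
$s$ into the other inputs.

\begin{exa}
The theory of relations on a two-element set, with the diagonal as fork, is not
separated: take $h$ to be the test that $x=y$.
\end{exa}

\begin{prop}\label{prop:necessary}
A theory with a convergent extension is separated and has a decidable word
problem.
\end{prop}
\begin{proof}
Equality is decided by comparing normal forms. Suppose that $x\sim_h y$, and
let $H$ be the normal form of $h$. Then $H^{+x}$ and $H^{+y}$ are convertible.
Both are irreducible, since discarding the output turns a step on either into a
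step on $H$. They are not isomorphic, which contradicts confluence.
\end{proof}

Ghica and Kaye also consider rewriting modulo the trace alone. There every node
has at most one origin and at most one use (a place at which it is read or
listed as an output), and $\Delta$ and $\varepsilon$ must be added as ordinary
generators.

\begin{prop}\label{prop:trace}
Modulo the trace alone, no separated theory has a convergent extension.
\end{prop}
\begin{proof}
Let $H$ be the normal form of $\Delta$. Exchanging the outputs of $H$ gives a
convertible irreducible diagram. So $H$ has an automorphism that fixes the
input and exchanges the outputs. Tentacles are ordered and each node has at
most one origin and one use, so an automorphism fixing a node fixes its whole
connected component. Hence $H=h\otimes k$ with $h\colon1\to0$ and
$k\colon0\to2$. Up to convertibility, the counit law gives $\id_1=h\otimes k'$
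for some $k'\colon0\to1$, and so $\varepsilon=h\otimes(k'\seq\varepsilon)$. Both
$\id_1\otimes\varepsilon$ and $\varepsilon\otimes\id_1$ then equal
$h\otimes h\otimes k'\otimes(k'\seq\varepsilon)$. Thus the theory is not
separated.
\end{proof}

\section{Canonical forms}

We first describe the normal forms that the rewriting system will compute.

\subsection{Reduced morphisms}

In this subsection we work in any separated theory with a normalised state $s$.

\begin{defi}
Let $i$ be an input of $f\colon I\to O$, and let $f'$ be $f$ with $i$ renamed
to a fresh $i'$. Regard both as morphisms from $I\sqcup\{i'\}$ that ignore one
input. We call $i$ \emph{unused} if $f=f'$. The morphism $f$ is \emph{reduced}
if it has no unused input and $\sim_f$ is equality.
\end{defi}

Write $f[s/i]$ for the result of plugging $s$ into $i$. Plugging $s$ into $i'$
shows that if $i$ is unused, then $f$ is $f[s/i]$ with $i$ ignored. The
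converse is immediate.

\begin{defi}[Reduced form]
A \emph{reduced form} of $F\colon X\to Y$ consists of a subset $I\subseteq X$,
a reduced morphism $f\colon I\to O$, and a map $\lambda\colon Y\to X\sqcup O$
whose image contains $O$. We require that $F$ is obtained by applying $f$ to the
inputs in $I$ and returning at each $y\in Y$ a copy of $\lambda(y)$.
\end{defi}

\begin{exa}
The circuit $(x,y,z)\mapsto(x\wedge y,\ y\wedge x,\ \neg\neg z)$ has a reduced
form with $I=\{x,y\}$, $O=\{o\}$, $f={\wedge}$ and $\lambda=(o,o,z)$.
\end{exa}

\begin{lem}\label{lem:reduced}
Every morphism has a reduced form, unique up to renaming $O$. It is computable
if the word problem is decidable.
\end{lem}
\begin{proof}
Start from $I=X$, $O=Y$, $f=F$ and $\lambda=\id$. Suppose that $o\sim_f a$ for
an output $o\neq a$. Discarding $o$ in the equation $f^{+o}=f^{+a}$ shows that
$f$ is recovered from its other outputs by returning a copy of $a$ at $o$. So
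we may remove $o$ from $O$ and redirect $\lambda$ to $a$. If an input $i$ is
unused, replace $f$ by $f[s/i]$ and remove $i$ from $I$. Each step shrinks
$I\sqcup O$. When neither applies, $f$ is reduced, because distinct inputs are
never related.

For uniqueness, take any reduced form and let $g\colon X\to O$ be $f$ with the
inputs in $X\setminus I$ ignored. We claim that $\sim_g$ is equality. On
$I\sqcup O$ this follows by plugging $s$ into $X\setminus I$. Suppose that
$b\sim_g x$ with $x\in X\setminus I$ and $b\neq x$. Then $b$ is an output. Add
a fresh ignored input $x'$. Exchanging $x$ and $x'$ leaves $g$ unchanged, so
$x\sim b\sim x'$, which is impossible.

Extend $\lambda$ by the identity to a surjection $X\sqcup Y\to X\sqcup O$. The
morphisms $F^{+a}$ and $g^{+\lambda(a)}$ are obtained from each other by
copying and discarding boundary wires, in a way that does not depend on $a$.
Hence the fibres of $\lambda$ are the classes of $\sim_F$. So $F$ determines
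$O$ and $\lambda$ up to renaming, and then determines $g$. Finally, $I$ is the
set of inputs that $g$ uses, and $f$ is obtained by plugging $s$ into the
others.
\end{proof}

The next lemma will be needed for termination. Call an output of a morphism
\emph{loose} if it is a floating node in some diagram representing the
morphism. A loose output stays loose under tensoring, identifying inputs,
feeding a copy of an output to an input, discarding other outputs, and plugging
in $s$. Indeed, none of these operations on diagrams gives its node an origin.

\begin{lem}\label{lem:loose}
A loose output of $f$ is not related by $\sim_f$ to an input.
\end{lem}
\begin{proof}
Suppose that $z\sim_f x$, where $x$ is an input and $z$ is floating in a
diagram for $f$. Make $z$ a new input, discard all outputs, and plug $s$ into
the inputs other than $z$ and $x$. Call the result $h(z,x)$. Write
$\langle\cdots\mid u\rangle$ for the diagram with the listed parts and output
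$u$, in which $z$ is floating and $x,y$ are inputs. By assumption
$\langle h(z,x)\mid z\rangle=\langle h(z,x)\mid x\rangle$. Place both sides in
the context that passes the output $u$ to a further part $h(u,y)$ and returns
$u$. Then place them in the context that does the same but returns $x$. This
gives
\[
\langle h(z,x),h(z,y)\mid z\rangle
=\langle h(z,x),h(x,y)\mid x\rangle
=\langle h(z,x),h(z,y)\mid x\rangle .
\]
By symmetry the left side also equals $\langle h(z,x),h(z,y)\mid y\rangle$, so
the theory is not separated.
\end{proof}

\subsection{From morphisms to tables}

From here until Theorem~\ref{thm:main}, fix a separated theory $\T$ over a
finite signature $\Sigma$, with a normalised state $s$ and a decidable word
problem.

\begin{defi}[Table]
A \emph{table} on $(I,O)$ is a finite multiset of vectors in $\N^{I\sqcup O}$.
\end{defi}

We want every table to encode a reduced morphism with exactly its symmetries.
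Since $\T$ may have too few morphisms for this, we enlarge it. The enlargement
is only used to assign meanings, and is not part of the signature of the
rewriting system.

\begin{defi}
For all $m,n,k\in\N$ and every subgroup $H\le S_m\times S_n$, add to $\Sigma$ a
generator $\omega_{H,k}\colon m\to n$. The \emph{cut} of a diagram is the
$\Sigma$-diagram obtained by deleting its $\omega$-boxes, listing the nodes
they wrote as further inputs and the nodes they read as further outputs. Two
diagrams are equal in $\T^+$ if there are a label-preserving bijection between
their $\omega$-boxes, and for each box an element of its group $H$, such that
their cuts are equal in $\T$ when the new boundaries are matched accordingly.
\end{defi}

\begin{lem}\label{lem:plus}
$\T^+$ is a separated theory with a normalised state and a decidable word
problem, and it contains $\T$. The morphisms $\omega_{H,k}$ are distinct and
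reduced, and the stabiliser of $\omega_{H,k}$ in $S_m\times S_n$ is $H$.
\end{lem}
\begin{proof}
The relation is an equivalence because each $H$ is a group. It is a congruence
because the cut of a composite, tensor or trace is built from the cuts of its
parts by the same operations and symmetries. It is decidable because there are
finitely many matchings to try, and on $\Sigma$-diagrams it is equality in
$\T$. Suppose that $x\sim_h y$ in $\T^+$. In the resulting equation between
cuts, plug $s$ into all new inputs and discard all new outputs. The matching
disappears, and we contradict separatedness of $\T$.

A diagram without boxes or floating nodes is a function from outputs to inputs.
Distinct functions are distinct in $\T$, since an output at which they differ
would relate two inputs. Therefore two diagrams that have only $\omega$-boxes
and no floating nodes are equal in $\T^+$ exactly when they are isomorphic, up
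to permuting the tentacles of each box by its group. All claims about
$\omega_{H,k}$ concern diagrams of this kind, and follow by inspection.
\end{proof}

\begin{lem}\label{lem:coding}
There are bijections $\beta$ from the tables on $(I,O)$ to the reduced
morphisms $I\to O$ of $\T^+$ which commute with renaming $I$ and $O$. They are
computable in both directions, uniformly in $I$ and $O$, and they send the
empty table on $(\emptyset,\emptyset)$ to $\id_0$.
\end{lem}
\begin{proof}
Fix $m=|I|$ and $n=|O|$. The group $G=S_m\times S_n$ acts computably on both
sets, which can be enumerated and have decidable equality. On both sides, every
subgroup $H\le G$ is the stabiliser of infinitely many elements. For morphisms
this is Lemma~\ref{lem:plus}. For tables, take the $H$-orbit of the vector
$(1,2,\dots,m+n)$ together with any number of zero vectors.

Now go back and forth. Take the first unmatched element $a$ on one side, and
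search the other side for an unmatched $b$ with the same stabiliser. Match $ga$
with $gb$ for all $g\in G$, then change sides. Only finitely many orbits have
been matched at each stage, so the search succeeds. When $m=n=0$, begin with
the prescribed pair.
\end{proof}

\section{Graph rewriting}

We now define $\R$. Its rules store tables in hidden structures called
machines, merge machines, and update them when their connections change.

\subsection{Machines}

There are five hidden sorts: counters $c$, port bags $a$, row bags $b$, port
handles $p$ and row handles $r$. We write $w$ for the visible sort, and
$\phi(u\mid v)$ for a generator that reads $u$ and writes $v$. The auxiliary
generators are
\begin{gather*}
\g{tok}(c\mid\,)\qquad \g{row}(b\mid r)\qquad \g{link}(r,p\mid\,)\qquad
\g{idle}(\,\mid a,b)\\
\g{in}(a,w\mid p,c)\qquad \g{out}(a\mid p,c,w)\qquad \g{nil}(a\mid p,c)
\end{gather*}
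and one \emph{busy} generator for each of the finitely many control states of
the program below. The boxes in the second line are the three \emph{kinds} of
\emph{port}, and the visible node of a port is its \emph{wire}. Idle and busy
boxes are \emph{heads}. The value of a counter is the number of tokens reading
it, and a bag contains the ports or rows reading it.

A busy head writes one node for each \emph{register} of the program. The
registers are finitely many counters and bags, and one row handle $\g{cur}$. In
some control states the head \emph{holds} a port of a specified kind. That port
has no box, and the head reads or writes its handle, counter and wire in its
place.

\begin{defi}[Machine]
In a visible diagram, a head \emph{owns} the hidden nodes it writes, the ports
and rows in its bags, and the hidden nodes these write. It also owns the tokens
on its counters, and each link both of whose handles it owns. A head together
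with what it owns is a \emph{machine}. The auxiliary boxes and hidden nodes
that belong to no machine are \emph{debris}.
\end{defi}

Since a node has at most one origin, distinct machines share only visible
nodes. This is where the absence of joins is used.

An idle machine has a table: $I$ and $O$ are its sets of $\g{in}$ and $\g{out}$
ports, and each row gives the vector that counts its links to these ports. The
machine is \emph{tidy} if it has no tokens and no $\g{nil}$ ports. A tidy idle
machine is determined up to isomorphism by its table.

\begin{defi}
For a morphism $F$ of $\T^+$ with reduced form $(I,f,\lambda)$, let $[F]$ be
the diagram consisting of the tidy idle machine with table $\beta^{-1}(f)$,
wired according to $I$ and $\lambda$.
\end{defi}

By Lemmas~\ref{lem:reduced} and~\ref{lem:coding}, $[F]$ is well defined up to
isomorphism.

\begin{defi}[Cleaning rules]
The cleaning rules delete:
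\begin{enumerate}
\item a token, port, row or link that reads a floating hidden node;
\item a floating hidden node that is not used;
\item a link whose two handles are owned by different heads;
\item a token or a $\g{nil}$ port of an idle machine.
\end{enumerate}
The nodes written by a deleted box become floating.
\end{defi}

These are finitely many rules, because ownership is witnessed by at most two
boxes. In (3) the heads are different because occurrences are injective on
boxes.

If no cleaning rule applies to a visible diagram, then it has no debris and its
idle machines are tidy. Indeed, only heads write bags, so by (1) all ports and
rows are owned. Any remaining unowned hidden node would be floating, which (1)
and (2) exclude. All tokens are then owned, and all links by (3).

\subsection{Instructions}

A busy head can perform the following instructions, changing its control state
as it does so.
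\begin{enumerate}
\item Increment a counter; or decrement it, branching if it is zero. This
includes the counter of the held port.
\item Reset a register, by leaving its node floating and writing a fresh one;
or exchange two registers of the same sort.
\item Take some port from a bag and hold it, branching if the bag is empty; or
put the held port in a bag.
\item Take some row from a bag and let its handle replace $\g{cur}$, branching
if the bag is empty; or store $\g{cur}$ as a row in a bag and write a fresh
$\g{cur}$.
\item With no port held, delete some link from $\g{cur}$ to a port in one of
the head's bags, and hold that port, branching if $\g{cur}$ has no link. The
control state records the bag, so that the port can be returned.
\item Add a link from $\g{cur}$ to the held port.
\item \emph{Cut} the held port: it becomes $\g{nil}$ and no longer reads or
writes its wire.
\item If a bag $A$ contains exactly one port, of kind $\g{out}$, and a bag $B$
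contains exactly one port, not of kind $\g{nil}$, glue the wire of the first to
the wire of the second and make the first $\g{nil}$. Otherwise do nothing.
\item \emph{Halt}: become an idle head, keeping one bag of each sort and
leaving the other registers floating.
\end{enumerate}

Each instruction is a finite set of rules. For example, a decrement consists of
\[
q(\,\mid c,\dots)\ \ \g{tok}(c\mid\,)\ \Rightarrow\ q'(\,\mid c,\dots)
\qquad\text{and}\qquad
q(\,\mid c,\dots)\ \Rightarrow\ q''(\,\mid c,\dots),
\]
where $c$ is an output of the first rule and private in the second. The other
tests for emptiness, and the tests for exactly one port, also use private
nodes. In (8), `otherwise' means that a bag is empty, contains two ports, or
contains a port of the wrong kind. In a visible diagram without debris, every
busy head can take a step.

Regard a busy machine as a diagram with one input for each $\g{in}$ port and
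one output for each $\g{out}$ port. A \emph{run} is a maximal sequence of
instruction steps on this diagram, with all debris deleted after each step. No
instruction places a condition on a visible node. Hence an instruction step in
a visible diagram is, up to debris, a step of a run performed in a context.

A run may start in any control state with any contents. Call a block of the
program \emph{safe} if every run that starts anywhere in the block reaches its
exit, with a result that depends, up to isomorphism, only on the starting
configuration. A sequence of safe blocks is safe. For a loop with a safe body,
it suffices to consider runs that start at the top of the loop.

\begin{lem}\label{lem:arith}
Every total computable function $g\colon\N^k\to\N$ is computed by a safe block
of counter instructions. When entered at its beginning, the block changes only
its result and its scratch counters, and it resets the latter on entry and
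exit.
\end{lem}
\begin{proof}
Let $P(u,t)$ say that a fixed program for $g$ halts on $u$ within $t$ steps,
and let $U(u,t)$ be its output in that case. Both are primitive recursive. So
they are computed by loop programs~\cite{MR}, in which each loop decrements a
counter that its body does not touch. Such programs are deterministic and
terminate from every configuration. The block increments $t$ until $P(u,t)$
holds, then returns $U(u,t)$. From the top of this loop every iteration
preserves $u$, and $P(u,t)$ holds for all large $t$. So the loop terminates
whatever the counters contain.
\end{proof}

\subsection{The program}

The program has port bags $P_0,P_1,P_2,P_3,N,N',A,B$, row bags $R_0,R_1,R$, and
counters $e,n,x,y$ besides scratch counters. All arithmetic uses
Lemma~\ref{lem:arith}. The \emph{number} of a port is the value of its counter,
and its \emph{class} is its number modulo $4$. To \emph{sweep} is to take the
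ports of $N$ one at a time, process each and put it in $N'$, and finally
exchange $N$ and $N'$. Fix a computable injection of finite data into the
primes.

\begin{description}
\item[Phase 1] For $k=0,1,2,3$, while $P_k$ is not empty: take a port from it,
set its number to $4n+k$, increment $n$, and put the port in $N$. Then reset
all registers except $N,R_0,R_1,e$.

\item[Phase 2] Set $x=1$. Sweep, multiplying $x$ by the prime for the kind and
number of each port. Then for $k=0,1$, while $R_k$ is not empty: take a row and
set $y=1$; delete its links one at a time, each time multiplying $y$ by the
prime for the number of the linked port; multiply $x$ by the prime for $(k,y)$,
and reset $y$.

\item[Phase 3] Replace $x$ by $\Phi(e,x)$, defined below.

\item[Phase 4] Read $x$ as a list of commands, under a coding in which every
number codes a list and a tail has a smaller code than its list. While the list
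is not empty, remove its first command and execute it. Then halt, keeping $N$
and $R$.
\end{description}

There are four commands. The command $\g{cut}(i)$ sweeps, cutting the ports
numbered $i$. The command $\g{add}(i)$ sweeps, adding a link from $\g{cur}$ to
each port numbered $i$. The command $\g{store}$ stores $\g{cur}$ in $R$. The
command $\g{wire}(i,j)$ sweeps, diverting the ports numbered $i$ to $A$ and the
other ports numbered $j$ to $B$; it then performs instruction (8) and moves the
ports of $A$ and $B$ back to $N$.

\begin{defi}[Proper configuration]\label{def:proper}
A configuration at the end of Phase~1 is \emph{proper} if its ports have
distinct numbers and one of the following holds. In each case we define a
morphism $F$ of $\T^+$ from its $\g{in}$ ports to its $\g{out}$ ports.
\begin{itemize}
\item $e=0$, and no port has class $2$ or $3$. Let $t_k$ be the table of the
rows in $R_k$, restricted to the $\g{in}$ and $\g{out}$ ports of class $k$.
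Then $F=\beta(t_0)\otimes\beta(t_1)$.
\item $e\in\{1,2,3\}$, no port has class $1$, and there is exactly one port $v$
of class $3$, which is $\g{nil}$. Let $t$ be the table of the rows in $R_0$,
restricted to the $\g{in}$ and $\g{out}$ ports and $v$. Here $v$ counts as an
input if $e<3$ and as an output if $e=3$. Moreover:
\begin{itemize}
\item if $e=1$, there is exactly one port $u$ of class $2$, of kind $\g{in}$,
and $F$ is $\beta(t)$ with $v$ identified with $u$;
\item if $e=2$, there is exactly one port $u$ of class $2$, of kind $\g{out}$,
and $F$ is $\beta(t)$ with a copy of $u$ fed to $v$;
\item if $e=3$, no port has class $2$, and $F$ is $\beta(t)$ with $v$
discarded.
\end{itemize}
\end{itemize}
\end{defi}

After Phase~2, the number $x$ records the kinds and numbers of the ports, and
the rows as multisets of port numbers. If $(e,x)$ describes a proper
configuration, then $\Phi$ computes the reduced form $(I,f,\lambda)$ of $F$. It
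identifies each output $o$ of $f$ with one chosen port in $\lambda^{-1}(o)$.
Naming ports by their numbers, it returns:
\begin{enumerate}
\item $\g{wire}(z,\lambda(z))$ for each $\g{out}$ port $z$ that was not chosen;
\item $\g{cut}(i)$ for each $\g{in}$ port $i$ outside $I$;
\item for each vector of $\beta^{-1}(f)$, the corresponding $\g{add}$ commands
followed by $\g{store}$.
\end{enumerate}
In all other cases $\Phi$ returns $\g{cut}(i)$ for each port number $i$
recorded in $x$, and the empty list if $x=0$. It is a total computable
function.

\begin{lem}\label{lem:runs}
Every run of every busy machine ends with an idle machine. After tidying, its
result depends only on the starting configuration; we call this result the
\emph{outcome}. The outcome of a proper configuration is $[F]$.
\end{lem}
\begin{proof}
Phases 2, 3 and 4 are safe, by induction on the nesting of their loops. The
only loops that make choices are those that empty a bag or delete the links of
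$\g{cur}$. From the top of such a loop, each iteration removes one element. Its
effect depends only on that element and on registers that the loop does not
change. The effect is to multiply an accumulator, or to cut, link or move the
element, and these effects commute for different elements. The loop of Phase~4
decreases $x$, and instruction (8) has a unique result.

From a proper configuration, the three groups of commands build the wiring
$\lambda$, the set $I$ and the table $\beta^{-1}(f)$. So the outcome is $[F]$.
From any other configuration at the end of Phase~1, every port is cut and no
row is stored.

It remains to consider a run that starts in Phase~1. It finishes the current
iteration without making a choice. It then gives a fixed sequence of numbers to
the ports of each remaining bag $P_k$, in an arbitrary order. The multiset of
numbers and the class of each port do not depend on this order. Hence neither
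does the property of being proper. If the configuration is not proper, the
outcome does not depend on the numbers. If it is proper, then $F$ depends on the
numbers only through the classes, because $\beta$ commutes with renaming.
\end{proof}

\subsection{Starting and stopping machines}

\begin{defi}[Trigger rules]
The trigger rules are as follows.
\begin{description}
\item[(Gen)] $\phi\Rightarrow[\phi]$, for each generator $\phi\in\Sigma$.
\item[(Float)] $\bot\Rightarrow[\bot]$, for the visible sort.
\item[(Vanish)] An idle head with two empty bags is deleted, with its bags.
\item[(Merge)] Two idle heads become one busy head with $e=0$. Their bags
become $P_0,R_0$ and $P_1,R_1$.
\item[(Share)] An idle head with two $\g{in}$ ports $u,v$ on the same wire
becomes busy with $e=1$.
\item[(Feed)] An idle head with an $\g{out}$ port $u$ and an $\g{in}$ port $v$
on the same wire becomes busy with $e=2$.
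\item[(Drop)] An idle head with an $\g{out}$ port $v$ whose wire is private
becomes busy with $e=3$, and the wire is deleted.
\end{description}
In the last three rules the bags of the head become $P_0,R_0$. The port $u$
moves to $P_2$, and $v$ becomes $\g{nil}$ and moves to $P_3$. Every new busy
head is at the beginning of Phase~1, and its other registers are fresh.
\end{defi}

The system $\R$ consists of the cleaning, instruction and trigger rules. It is
finite. Note that $\bot$ is reduced, so $[\bot]$ has exactly one port, which is
a loose output.

\begin{exa}
Consider two negations in sequence, in a theory where $\neg\neg x=x$. The rules
(Gen) and (Merge) produce one machine for $\neg\otimes\neg$. The middle wire
triggers (Feed). The program then finds that the last output is a copy of the
input, and wires them together. The middle wire now triggers (Drop), after
which the input is unused and is cut. Finally (Vanish) leaves a bare wire.
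\end{exa}

\section{Termination and confluence}

For a visible diagram $D$, let $D^\circ$ be obtained by deleting the debris,
tidying the idle machines, and replacing each busy machine by its outcome. The
\emph{value} $\val{D}$ is the morphism of $\T^+$ obtained from $D^\circ$ by
replacing each machine with table $t$ by $\beta(t)$. Thus $\val{[F]}=F$, and
the value of a $\Sigma$-diagram is its class in $\T$.

\begin{lem}\label{lem:steps}
Let $D\Rightarrow E$ be a step between visible diagrams.
\begin{enumerate}
\item For a cleaning or instruction step, $E^\circ=D^\circ$.
\item For (Gen), (Float) or (Vanish), $E^\circ$ is obtained from $D^\circ$ by
the same rule.
\item For the other triggers, $E^\circ$ is obtained from $D^\circ$ by replacing
the one or two machines involved by $[F]$. Here $F$ is built from their tables
as in Definition~\ref{def:proper}.
\end{enumerate}
In all cases $\val{D}=\val{E}$.
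\end{lem}
\begin{proof}
A cleaning step deletes only what $(-)^\circ$ deletes. An instruction step
advances a run of one machine, so it preserves the outcome by
Lemma~\ref{lem:runs}. It does not alter what other heads own. Nor does it
acquire debris, since no rule gives an origin to a floating hidden node and no
instruction passes a handle from one head to another. This proves (1).

The operation $(-)^\circ$ replaces each machine separately. So a trigger step
leaves the contribution of the uninvolved machines unchanged, which gives (2).
For (3), the new busy machine reaches a proper configuration. It may own tokens
and $\g{nil}$ ports left over from the idle machines. After (Merge), it may also
own links from one of them to the other, which were previously debris. But
Phase~1 overwrites the numbers of the ports, and Definition~\ref{def:proper}
ignores those ports and links. So its tables are those of the idle machines,
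and its outcome is $[F]$.

In each case $F$ is the morphism denoted by the old machines with the
connection that the rule tested. Together with $\val{[F]}=F$ and
$\beta(\emptyset)=\id_0$, this shows that values are preserved.
\end{proof}

\begin{lem}\label{lem:termination}
$\R$ terminates on all $\Sigma'$-diagrams.
\end{lem}
\begin{proof}
Any diagram becomes visible in the context that plugs floating nodes into its
hidden inputs and discards its hidden outputs. Steps are preserved by contexts,
so we need only consider visible diagrams $D$.

Call an $\g{out}$ port of an idle machine loose if it is a loose output of the
morphism coded by its table. Count the following in $D^\circ$:
\begin{align*}
\mu_1&=\#\{\Sigma\text{-boxes}\},\\
\mu_2&=\#\{\text{visible nodes}\}+\#\{\g{in}\text{ ports}\}
+\#\{\g{out}\text{ ports that are not loose}\},\\
\mu_3&=2\,\#\{\text{floating visible nodes}\}+\#\{\text{heads}\}.
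\end{align*}
By Lemma~\ref{lem:steps}, cleaning and instruction steps preserve
$(\mu_1,\mu_2,\mu_3)$. We claim that every trigger step decreases it
lexicographically. The rule (Gen) decreases $\mu_1$, and no other rule changes
$\mu_1$. The rules (Float) and (Vanish) preserve $\mu_2$ and decrease $\mu_3$.

The other four rules replace machines by $[F]$. This creates no visible node
and no port. The reduced morphism is obtained from the old morphisms by the
operations listed before Lemma~\ref{lem:loose}, so a surviving loose port stays
loose. Hence no summand of $\mu_2$ increases. The rules (Share) and (Feed)
remove an $\g{in}$ port and (Drop) removes a visible node, so these decrease
$\mu_2$.

For (Merge) there are two cases. If the reduced form of $F$ wires some output
to an input, that output was not loose, by Lemma~\ref{lem:loose}. Its port is
removed, so $\mu_2$ decreases. Otherwise outputs are only glued to outputs, and
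no floating node is created. Since there is one head fewer, $\mu_3$ decreases.

A reduction therefore has finitely many trigger steps. After the last of them
it has finitely many instruction steps, because there are finitely many busy
machines and their runs are finite. Cleaning steps decrease the size of the
diagram, so the reduction is finite.
\end{proof}

\begin{lem}\label{lem:normal}
An irreducible visible diagram $D$ is determined up to isomorphism by $\val{D}$.
\end{lem}
\begin{proof}
The diagram has no debris, and hence no busy head. By (Gen), (Float) and
(Merge) it has no $\Sigma$-box, no floating node and at most one machine, which
is idle and tidy. By (Feed) and (Share), the $\g{in}$ ports read distinct
inputs of $D$. Nothing reads the wire of an $\g{out}$ port, so by (Drop) each
such wire is an output of $D$. The table of the machine codes a reduced
morphism $f$, because \emph{every} table does; if there is no machine, put
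$f=\id_0$. So $D$ displays a reduced form of $\val{D}$. By (Vanish), the
machine is absent exactly when $f=\id_0$. The claim now follows from the
uniqueness in Lemma~\ref{lem:reduced} and the injectivity of $\beta$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\T$ be a traced comonoid theory over a finite signature, with a normalised
state. Then $\T$ has a convergent extension if and only if it is separated and
has a decidable word problem.
\end{thm}
\begin{proof}
Necessity is Proposition~\ref{prop:necessary}. For sufficiency, take the system
$\R$ above. It terminates by Lemma~\ref{lem:termination}. By
Lemmas~\ref{lem:steps} and~\ref{lem:normal}, all normal forms of visible
diagrams with a given value are isomorphic. So $\R$ is confluent on visible
diagrams, and two visible diagrams are convertible exactly when they have the
same value. For $\Sigma$-diagrams this means that they are equal in $\T$.
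\end{proof}

The construction is effective: $\R$ can be computed from $s$ and a decision
procedure for $\T$.

\section{Case studies}

\subsection{Cartesian structure}

A theory is a \emph{dataflow theory} if $\Delta$ and $\varepsilon$ are natural,
that is, if it is a traced Cartesian category. The object $0$ is then terminal.
So $\bot$ is a normalised state, and the theory is separated unless the two
projections $2\to1$ coincide. In that case all parallel morphisms coincide, and
we call the theory trivial.

\begin{cor}\label{cor:dataflow}
A nontrivial dataflow theory over a finite signature has a convergent extension
if and only if its word problem is decidable.
\end{cor}

Traces on a Cartesian category are the same as Conway fixed point
operators~\cite{Has}, and Bern\'atsky and \'Esik proved that the equational
theory of Conway operators is decidable~\cite{BeE}. Identifying diagrams that
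unfold to the same infinite trees gives the free iteration theory, whose word
problem is equality of regular trees and is also decidable~\cite{BE93}. Both
theories are interpreted in pointed cpos by least fixed points, so both are
nontrivial.

\begin{cor}
Over any finite signature, the free traced Cartesian category and the free
iteration theory have convergent extensions.
\end{cor}

Rules for copying and discarding each generator, as considered in~\cite{GK},
cannot achieve this. Neither can any other finite set of rules over the
original signature.

\begin{prop}\label{prop:aux}
Let $\Sigma$ consist of one generator $\phi\colon1\to1$. No finite set of rules
over $\Sigma$ generates the equality of the free traced Cartesian category, or
of the free iteration theory.
\end{prop}
\begin{proof}
Interpret $\phi$ as the successor on the cpo $\N\cup\{\infty\}$. Follow origins
backwards from an output of a diagram. If this reaches input $i$ after $k$
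boxes, the output denotes $x_i+k$; otherwise it denotes a constant. So the two
sides of a valid rule agree on $i$ and $k$ at every output that reaches an
input.

Given finitely many valid rules, let $n$ exceed the number of boxes in each
side of each rule. Suppose that $K[l]$ has a directed cycle of exactly $n$
boxes. The cycle contains a box of $K$, and each of its passages through $l$
has a counterpart of the same length in $r$. So $K[r]$ has a cycle of exactly
$n$ boxes, and the same holds with $l$ and $r$ exchanged. Hence $\Tr(\phi^n)$
is not convertible to the empty diagram, although both have type $0\to0$ and
are therefore equal.
\end{proof}

\subsection{Digital circuits}

Ghica, Kaye and Sprunger~\cite{GKS} model sequential circuits as diagrams over
a finite signature of gates, values, a join and a delay. A circuit denotes a
continuous function on streams of values from a finite lattice. Forking is the
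diagonal and feedback is the least fixed point, whether or not the loop
contains a delay. Circuits modulo equality of these functions therefore form a
dataflow theory, which is nontrivial for the four Belnap values. Their
translation of circuits into finite Mealy machines reduces its word problem to
equivalence of such machines.

\begin{cor}
There is a finite set of hypergraph rewrite rules such that every reduction of
a sequential circuit terminates, and two circuits reach isomorphic normal forms
if and only if they denote the same stream function.
\end{cor}

The rules have no side conditions and need no strategy. They also apply in
context, so a subcircuit may be normalised, fully or in part, before it is
connected to the rest.

\subsection{Theories that are not separated}

Proposition~\ref{prop:necessary} excludes theories with zero scalars or
equality tests, such as the ZX-calculus. The obstruction comes from bare wires,
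and it disappears once wires are marked. For a term $f$ of a traced PROP, let
$f^\sharp$ be its diagram with a new box $\g{buf}\colon1\to1$ inserted on every
wire.

\begin{cor}
Let $\mathbf{A}$ be a finitely generated traced PROP with a decidable word
problem. There is a finite rewriting system, terminating on all diagrams and
confluent on visible ones, such that $f=g$ in $\mathbf{A}$ if and only if
$f^\sharp$ and $g^\sharp$ have isomorphic normal forms.
\end{cor}
\begin{proof}
We define a theory over the generators of $\mathbf{A}$, the box $\g{buf}$, and
a new state $s$. Given a diagram, first delete each $s$-box whose node has no
use, together with that node. Call the boxes other than $s$ \emph{core} boxes.
Call a node \emph{inner} if it is written by a core box, is read exactly once,
and is not an output. The \emph{frame} is obtained by replacing all core boxes
and inner nodes by a single hole, which inherits their remaining tentacles. The
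core boxes and inner nodes denote a morphism of $\mathbf{A}$ whose boundary is
these tentacles, with $\g{buf}$ read as the identity. Identify two diagrams if
some isomorphism of frames, permuting the tentacles of the hole, makes these
morphisms equal.

Inner nodes stay inner in a context. The frames determine which other nodes
become inner, and each such node applies a trace to the core. So this relation
is a congruence, and it is clearly decidable. The state $s$ is normalised. The
theory is separated, since the frame records which input an output copies. In
$f^\sharp$ each boundary node carries exactly one tentacle of the hole and the
core denotes $f$. Hence $f^\sharp$ and $g^\sharp$ are identified exactly when
$f=g$. Now apply Theorem~\ref{thm:main}.
\end{proof}

This applies, for instance, to Clifford+T ZX-diagrams modulo equality of their
matrices.

\section{Conclusion, related and further work}

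We have shown that, for theories with a normalised state, the only obstacles to
finite convergent rewriting modulo traced comonoid structure are undecidability
and the failure of separatedness.

The closest earlier result is the theorem of Bergstra and Tucker~\cite{BT},
which was the model for ours. It characterises algebras of closed terms, where
there are no inputs, symmetries or cycles to respect. For monoids,
Squier~\cite{Squ} showed that a decidable word problem does not guarantee a
finite convergent presentation, and Bauer~\cite{Bau} studied weaker kinds of
system. Lafont~\cite{Laf} developed convergent presentations for particular
PROPs, treating the symmetry as a generator. Habel and Plump~\cite{HP} proved
that graph rewriting with sequencing and iteration is computationally complete;
in our setting no such external control is available.

Among results on circuits and recursion, Piedeleu and Zanasi~\cite{PZ} use
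extra diagrammatic structure to axiomatise finite automata finitely.
Hamana~\cite{Ham} rewrites cyclic data modulo bisimulation. Carmosino, Dang and
Jackman~\cite{CDJ} give convergent simplification rules for acyclic circuits,
designed for gate elimination and not for deciding equivalence. Several of our
tools are classical. We use counter machines and prime codings as in
Minsky~\cite{Min}, programs that halt from every configuration as in
Davis~\cite{Dav}, and an equivariant form of the computable back-and-forth
argument of Myhill~\cite{Myh}.

Three limitations suggest further work. First, we do not claim confluence on
diagrams with hidden inputs or outputs. Our notion lies between ground
confluence~\cite{Plu} and the confluence for all interfaces that is tested by
critical pairs~\cite{III,Mat}. We do not know whether the stronger property can
always be achieved. Second, the visible diagrams modulo $\R$ form $\T^+$, so
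the embedding of $\T$ is faithful but not full. Third, our systems compute in
unary. It would be useful to find a small system with short reductions for the
free iteration theory, whose word problem is solvable in polynomial time.

\begin{thebibliography}{BGK+22c}

\bibitem[Bau85]{Bau}
G.~Bauer. $n$-level rewriting systems.
\emph{Theoretical Computer Science}, 40:85--99, 1985.

\bibitem[B\'E93]{BE93}
S.~L. Bloom and Z.~\'Esik.
\emph{Iteration Theories: The Equational Logic of Iterative Processes}.
Springer, 1993.

\bibitem[B\'E98]{BeE}
L.~Bern\'atsky and Z.~\'Esik. Semantics of flowchart programs and the free
Conway theories. \emph{RAIRO Informatique th\'eorique et applications},
32(1--3):35--78, 1998.

\bibitem[B\'E00]{BE00}
S.~L. Bloom and Z.~\'Esik. There is no finite axiomatization of iteration
theories. In \emph{LATIN 2000}, LNCS 1776. Springer, 2000.

\bibitem[BGK+22a]{I}
F.~Bonchi, F.~Gadducci, A.~Kissinger, P.~Soboci\'nski, and F.~Zanasi.
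String diagram rewrite theory I: Rewriting with Frobenius structure.
\emph{Journal of the ACM}, 69(2):14, 2022.

\bibitem[BGK+22b]{II}
F.~Bonchi, F.~Gadducci, A.~Kissinger, P.~Soboci\'nski, and F.~Zanasi.
String diagram rewrite theory II: Rewriting with symmetric monoidal structure.
\emph{Mathematical Structures in Computer Science}, 32(4):511--541, 2022.

\bibitem[BGK+22c]{III}
F.~Bonchi, F.~Gadducci, A.~Kissinger, P.~Soboci\'nski, and F.~Zanasi.
String diagram rewrite theory III: Confluence with and without Frobenius.
\emph{Mathematical Structures in Computer Science}, 32(7), 2022.

\bibitem[BT95]{BT}
J.~A. Bergstra and J.~V. Tucker. Equational specifications, complete term
rewriting systems, and computable and semicomputable algebras.
\emph{Journal of the ACM}, 42(6):1194--1230, 1995.

\bibitem[CDJ26]{CDJ}
M.~Carmosino, N.~Dang, and T.~Jackman. Convergent gate elimination and
constructive circuit lower bounds. arXiv:2602.17942, 2026.

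\bibitem[Dav56]{Dav}
M.~Davis. A note on universal Turing machines. In \emph{Automata Studies},
pages 167--175. Princeton University Press, 1956.

\bibitem[GK26]{GK}
D.~R. Ghica and G.~Kaye. Rewriting modulo traced comonoid structure.
\emph{Logical Methods in Computer Science}, 22(1):2, 2026.

\bibitem[GKS26]{GKS}
D.~R. Ghica, G.~Kaye, and D.~Sprunger. A complete theory of digital circuits:
Denotational, operational, and algebraic semantics.
\emph{Logical Methods in Computer Science}, 22(2):34, 2026.

\bibitem[Ham17]{Ham}
M.~Hamana. Cyclic datatypes modulo bisimulation based on second-order algebraic
theories. arXiv:1705.06430, 2017.

\bibitem[Has97]{Has}
M.~Hasegawa. Recursion from cyclic sharing: Traced monoidal categories and
models of cyclic lambda calculi. In \emph{TLCA 1997}, pages 196--213.
Springer, 1997.

\bibitem[HP01]{HP}
A.~Habel and D.~Plump. Computational completeness of programming languages
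based on graph transformation. In \emph{FoSSaCS 2001}, LNCS 2030, pages
230--245. Springer, 2001.

\bibitem[Laf03]{Laf}
Y.~Lafont. Towards an algebraic theory of Boolean circuits.
\emph{Journal of Pure and Applied Algebra}, 184:257--310, 2003.

\bibitem[Min67]{Min}
M.~L. Minsky. \emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem[MOS+26]{Mat}
A.~Matsui, I.~Obi, G.~Sabbagh, L.~Torres, et al. A critical pair enumeration
algorithm for string diagram rewriting. arXiv:2603.09433, 2026.

\bibitem[MR67]{MR}
A.~R. Meyer and D.~M. Ritchie. The complexity of loop programs. In
\emph{Proceedings of the 22nd ACM National Conference}, pages 465--469, 1967.

\bibitem[Myh55]{Myh}
J.~Myhill. Creative sets. \emph{Zeitschrift f\"ur mathematische Logik und
Grundlagen der Mathematik}, 1:97--108, 1955.

\bibitem[Plu93]{Plu}
D.~Plump. Hypergraph rewriting: Critical pairs and undecidability of
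confluence. In \emph{Term Graph Rewriting: Theory and Practice}, pages
201--213. Wiley, 1993.

\bibitem[PZ21]{PZ}
R.~Piedeleu and F.~Zanasi. A string diagrammatic axiomatisation of finite-state
automata. In \emph{FoSSaCS 2021}, LNCS 12650, pages 469--489. Springer, 2021.

\bibitem[Squ87]{Squ}
C.~C. Squier. Word problems and a homological finiteness condition for monoids.
\emph{Journal of Pure and Applied Algebra}, 49:201--217, 1987.

\end{thebibliography}
\end{document}
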